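\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{Simplicial complexes as intersections of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matroid number $\mu(X)$ of a simplicial complex $X$ is the least number of matroids whose intersection is $X$. Imolay studied the largest value of $\mu(X)$ over all complexes on $n$ vertices, and gave lower and upper bounds that differ by a factor of about two.

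We prove that the largest value is exactly $\binom{n-1}{\lfloor (n-1)/2\rfloor}$, for every $n$. We also find all the complexes that attain it. For $n\geq 3$ there is, up to isomorphism, one such complex if $n$ is odd, and there are three if $n$ is even.
\end{abstract}

\section{Introduction}

Let $V$ be a non-empty finite set. A \emph{simplicial complex} (or \emph{independence system}) on vertex set $V$ is a non-empty family of subsets of $V$, called \emph{faces}, that is closed under taking subsets. We do not require the singletons to be faces. A complex $M$ is a \emph{matroid} if for all $\sigma,\tau\in M$ with $|\sigma|<|\tau|$ there is some $x\in\tau\setminus\sigma$ such that $\sigma\cup\{x\}\in M$.

Every complex is an intersection of matroids (see \cite{KH}). The \emph{matroid number} $\mu(X)$ of a complex $X$ is the least $k\geq 1$ for which there are matroids $M_1,\ldots,M_k$ on $V$ with $X=M_1\cap\cdots\cap M_k$. This parameter first arose in combinatorial optimization. By results of Jenkyns \cite{Jen} and of Korte and Hausmann \cite{KH}, for any non-negative weights on $V$, the greedy algorithm finds a face whose weight is within a factor $\mu(X)$ of the optimum. Fekete, Firla and Spille \cite{FFS} studied $\mu(X)$ for the complex of matchings of a graph. More recently, Aharoni, Berger, Guo and Kotlar \cite{ABGK} showed that $\mu(X)$ bounds the ratio between the list chromatic number and the chromatic number of $X$.

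How large can $\mu(X)$ be for a complex on $n$ vertices? When $X$ is the complex of cliques of a graph, the answer is known:

\begin{theorem}[Kashiwabara, Okamoto, Uno \cite{KOU}]\label{thm:kou}
For $n\geq 2$, the largest matroid number of the clique complex of a graph on $n$ vertices is $n-1$.
\end{theorem}

Let $\kappa(n)$ be the maximum of $\mu(X)$ over all complexes on $n$ vertices. The problem of determining $\kappa(n)$ was considered by Imolay, who obtained the following bounds (we quote them from \cite[Section 1]{ABGK}):

\begin{theorem}[Imolay {\cite[Theorem 6.7]{Imo}}]\label{thm:imolay}
\[
\binom{n-1}{\lfloor (n-1)/2\rfloor}\leq \kappa(n)\leq \binom{n}{\lfloor n/2\rfloor}.
\]
\end{theorem}

In this paper we solve the problem. We show that Imolay's lower bound is the true value, and we classify the extremal complexes.

A minimal subset of $V$ that does not belong to $X$ is called a \emph{missing face} of $X$. Fix a set $V$ of size $n$ and a vertex $v\in V$. Let $X_{n,k}$ be the complex whose missing faces are all the subsets of $V$ of size $k$ that contain $v$. For $n=2m\geq 4$, let $Y_{2m}$ be the complex whose missing faces are those of $X_{2m,m}$, together with $V\setminus\{v\}$.

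\begin{theorem}\label{thm:main}
Every simplicial complex $X$ on $n$ vertices satisfies
\[
\mu(X)\leq\binom{n-1}{\lfloor (n-1)/2\rfloor}.
\]
For $n\geq 3$, equality holds if and only if
\begin{enumerate}
\item $n=2m+1$ and $X$ is isomorphic to $X_{2m+1,m+1}$, or
\item $n=2m$ and $X$ is isomorphic to $X_{2m,m}$, $X_{2m,m+1}$ or $Y_{2m}$.
\end{enumerate}
In particular, $\kappa(n)=\binom{n-1}{\lfloor (n-1)/2\rfloor}$ for all $n\geq 1$.
\end{theorem}

All singletons are faces of these extremal complexes, so the answer does not change if one allows only complexes and matroids without loops, as in \cite{ABGK}.

If some vertex lies in all the missing faces, then Theorem \ref{thm:main} reduces to Sperner's theorem. For all other complexes, the inequality is a consequence of the following bound:

\begin{theorem}\label{thm:half}
Let $X$ be a simplicial complex on $n$ vertices, such that every vertex is avoided by some missing face. Then
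\[
\mu(X)\leq\left\lceil\frac12\binom{n}{\lfloor n/2\rfloor}\right\rceil.
\]
\end{theorem}

The idea is that, in such a complex, two missing faces can be excluded by a single matroid if they are disjoint, and also if their union is $V$. We show that every antichain can be split into few pairs of these two kinds and single sets. For even $n$ the bounds in Theorems \ref{thm:main} and \ref{thm:half} coincide, and the classification requires a further argument, in which we improve the pairing along augmenting paths.

Section \ref{sec:prelim} collects the standard results that we use. In Section \ref{sec:intersection} we express $\mu(X)$ in terms of missing faces, and determine when two of them can be excluded by the same matroid. The lower bounds for the extremal complexes are given in Section \ref{sec:lower}. We prove Theorem \ref{thm:half} in Section \ref{sec:upper} and Theorem \ref{thm:main} in Section \ref{sec:extremal}. Section \ref{sec:conc} deals with complexes whose missing faces are small, and ends with an open problem.

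\section{Preliminaries}\label{sec:prelim}

We write $\binom{V}{k}$ for the family of $k$-element subsets of $V$, and $\ov{S}=V\setminus S$. Two sets are \emph{comparable} if one contains the other. A family of sets is a \emph{chain} if all its members are pairwise comparable, and an \emph{antichain} if no two distinct members are comparable.

Let $X$ be a complex on vertex set $V$. Throughout, $\cM$ denotes the family of its missing faces. This is an antichain of non-empty sets, and a set is a face of $X$ exactly when it contains no member of $\cM$. We call $T\subset V$ a \emph{cover} if it meets every missing face. Thus,
\[
T \text{ is a cover} \iff \ov{T}\in X.
\]
The assumption of Theorem \ref{thm:half} says that there is no cover of size one.

The missing faces of a matroid $M$ are its \emph{circuits}. We need two basic facts about matroids (see \cite{Oxl}). The first is circuit elimination: if $\sigma\neq\tau$ are circuits of $M$ and $x\in\sigma\cap\tau$, then $(\sigma\cup\tau)\setminus\{x\}\notin M$. The second is that the dual of a transversal matroid is a matroid, which we use in the following form:

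\begin{lemma}\label{lemma:cotransversal}
Let $\tau_1,\ldots,\tau_k\subset V$ be sets that have a system of distinct representatives. Then
\[
M(\tau_1,\ldots,\tau_k)=\{\eta\subset V:\ \tau_1\setminus\eta,\ldots,\tau_k\setminus\eta \text{ have distinct representatives}\}
\]
is a matroid.
\end{lemma}

None of the sets $\tau_i$ is a face of $M(\tau_1,\ldots,\tau_k)$. We will also use Sperner's theorem, together with its equality case (see e.g.\ \cite{Eng}):

\begin{theorem}[Sperner \cite{Spe}]\label{thm:sperner}
An antichain of subsets of a set $W$ of size $r$ has at most $\binom{r}{\lfloor r/2\rfloor}$ members. The only antichains of this size are $\binom{W}{\lfloor r/2\rfloor}$ and $\binom{W}{\lceil r/2\rceil}$.
\end{theorem}

Last, we record two properties of vertex-transitive graphs.

\begin{lemma}\label{lemma:transitive}
Let $H$ be a finite connected vertex-transitive graph.
\begin{enumerate}
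\item $H$ has a matching that misses at most one vertex.
\item Any two sets of vertices of $H$, each of size at least two, are joined by two vertex-disjoint paths (possibly of length zero).
\end{enumerate}
\end{lemma}

The first part is \cite[Theorem 3.5.1]{GR}. For the second, note that every finite connected graph has a vertex that is not a cut vertex. By transitivity $H$ has no cut vertices, and the claim follows from Menger's theorem.

\section{Intersections of matroids}\label{sec:intersection}

We call a family $\cN\subset\cM$ \emph{compatible} if there is a matroid $M$ on $V$ such that $X\subset M$ and no member of $\cN$ is a face of $M$. A subfamily of a compatible family is compatible. The next lemma turns the computation of $\mu(X)$ into a covering problem on the missing faces. The same kind of reduction is used in \cite{Lew} for intersections of nerves of convex sets.

\begin{lemma}\label{lemma:covering}
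If $\cM\neq\emptyset$, then $\mu(X)$ is the least number of compatible families whose union is $\cM$.
\end{lemma}
\begin{proof}
Let $M_1,\ldots,M_k$ be matroids containing $X$. Every set outside $X$ contains a missing face. Hence $X=M_1\cap\cdots\cap M_k$ if and only if each missing face of $X$ lies outside some $M_i$. This says that the compatible families $\cM\setminus M_i$ have union $\cM$.
\end{proof}

\begin{lemma}\label{lemma:disjoint}
A family of pairwise disjoint missing faces is compatible. In particular, a family consisting of one missing face is compatible.
\end{lemma}
\begin{proof}
Let $\tau_1,\ldots,\tau_k\in\cM$ be pairwise disjoint. For $\eta\in X$, the sets $\tau_i\setminus\eta$ are non-empty and pairwise disjoint. So $X\subset M(\tau_1,\ldots,\tau_k)$.
\end{proof}

For two missing faces there is an exact criterion:

\begin{proposition}\label{prop:pair}
Two distinct missing faces $\sigma,\tau$ are compatible if and only if
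\[
(\sigma\cup\tau)\setminus\{x\}\notin X\qquad\text{for all } x\in\sigma\cap\tau.
\]
\end{proposition}
\begin{proof}
Suppose that $M\supset X$ is a matroid and $\sigma,\tau\notin M$. All proper subsets of $\sigma$ and of $\tau$ belong to $X$, so $\sigma$ and $\tau$ are circuits of $M$. By circuit elimination, for $x\in\sigma\cap\tau$ the set $(\sigma\cup\tau)\setminus\{x\}$ is not in $M$, and therefore not in $X$.

Conversely, suppose that the condition holds. The sets $\sigma$ and $\tau$ are incomparable, so they have distinct representatives, and $M(\sigma,\tau)$ is a matroid by Lemma \ref{lemma:cotransversal}. Let $\eta\in X$. Both $\sigma\setminus\eta$ and $\tau\setminus\eta$ are non-empty. If they have no distinct representatives, then
\[
\sigma\setminus\eta=\tau\setminus\eta=\{x\}
\]
for some $x$. But then $x\in\sigma\cap\tau$ and $(\sigma\cup\tau)\setminus\{x\}\subset\eta\in X$, contrary to the condition. Hence $X\subset M(\sigma,\tau)$.
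\end{proof}

\begin{corollary}\label{cor:pair}
Two distinct missing faces $\sigma,\tau$ are compatible in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma\cap\tau=\emptyset$.
\item[(b)] $\sigma\cup\tau=V$, and there is no cover of size one.
\item[(c)] $\sigma\cap\tau=\{x\}$ and $\sigma\cup\tau=V\setminus\{y\}$, where $\{x,y\}$ is not a cover.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (a) the condition of Proposition \ref{prop:pair} is empty. In case (b) it says that $V\setminus\{x\}\notin X$ for $x\in\sigma\cap\tau$, and in case (c) it says that $V\setminus\{x,y\}\notin X$.
\end{proof}

\section{Lower bounds on the matroid number}\label{sec:lower}

We first treat the complexes that have a cover of size one. This includes a proof of Imolay's lower bound.

\begin{proposition}\label{prop:star}
Let $X$ be a complex on $n$ vertices with $\cM\neq\emptyset$, and suppose that some vertex $v$ lies in every missing face. Then
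\[
\mu(X)=|\cM|\leq\binom{n-1}{\lfloor (n-1)/2\rfloor}.
\]
Equality holds if and only if $X$ is isomorphic to $X_{n,k}$, where $k-1$ is $\lfloor (n-1)/2\rfloor$ or $\lceil (n-1)/2\rceil$.
\end{proposition}
\begin{proof}
Every set that avoids $v$ is a face. By Proposition \ref{prop:pair}, applied with $x=v$, no two missing faces are compatible. So $\mu(X)=|\cM|$ by Lemma \ref{lemma:covering}. The rest follows by applying Theorem \ref{thm:sperner} to the antichain $\{\tau\setminus\{v\}:\tau\in\cM\}$ of subsets of $V\setminus\{v\}$.
\end{proof}

\begin{proposition}\label{prop:Y}
For $m\geq2$, we have $\mu(Y_{2m})\geq\binom{2m-1}{m-1}$.
\end{proposition}
\begin{proof}
Let $\sigma\neq\tau$ be two of the $\binom{2m-1}{m-1}$ missing faces that contain $v$. The set $(\sigma\cup\tau)\setminus\{v\}$ has at most $2m-2$ elements, so it is a proper subset of $V\setminus\{v\}$. Therefore it is a face of $Y_{2m}$. By Proposition \ref{prop:pair}, $\sigma$ and $\tau$ are not compatible, and the bound follows from Lemma \ref{lemma:covering}.
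\end{proof}

\section{Upper bounds on the matroid number}\label{sec:upper}

In this section $|V|=n\geq 2$ and $m=\lfloor n/2\rfloor$. A \emph{chain partition} is a partition of the family of all subsets of $V$ of size at most $m$ into chains $\cC_S$, indexed by $S\in\binom Vm$, such that $S$ is the largest member of $\cC_S$ and the sizes of the members of $\cC_S$ are consecutive integers.

The first part of the next lemma is the usual matching argument for Sperner's theorem. The second part will be needed only in Section \ref{sec:extremal}.

\begin{lemma}\label{lemma:chains}
A chain partition exists. Moreover, if $n=2m\geq4$ and $S,T\in\binom Vm$, then there is a chain partition with $\cC_S=\{S\}$ and $\cC_T=\{T\}$.
\end{lemma}
\begin{proof}
Let $0\leq j<m$. For $\cB\subset\binom Vj$, let $\nabla\cB$ be the family of sets of size $j+1$ that contain a member of $\cB$. Double counting gives
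\begin{equation}\label{eq:shade}
|\nabla\cB|\geq\frac{n-j}{j+1}|\cB|\geq|\cB|.
\end{equation}
By Hall's theorem, there is an injection $\binom Vj\to\binom V{j+1}$ that maps each set to a set containing it. Together, these injections define a chain partition.

Now let $n=2m\geq4$. We have to choose the injection for $j=m-1$ so that its image avoids $S$ and $T$. By Hall's theorem, it is enough to show that $|\nabla\cB|\geq|\cB|+2$ for every non-empty $\cB\subset\binom V{m-1}$. If $|\cB|=1$, then $|\nabla\cB|=m+1\geq3$. If $2\leq|\cB|\leq m$, then
\[
|\nabla\cB|\geq 2(m+1)-1\geq|\cB|+2,
\]
because two members of $\cB$ lie in at most one common set of size $m$. If $|\cB|>m$, then \eqref{eq:shade} gives $|\nabla\cB|\geq|\cB|+|\cB|/m>|\cB|+1$.
\end{proof}

Fix a chain partition and an antichain $\cM$ of subsets of $V$. We call a set \emph{small} if its size is at most $m$, and \emph{large} otherwise. The complement of a large set is small. For $S\in\binom Vm$, let
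\[
\cM_S=\{\tau\in\cM:\ \tau\in\cC_S\}\cup\{\tau\in\cM:\ \tau\text{ is large and }\ov\tau\in\cC_S\}.
\]
Each member of $\cM$ belongs to exactly one of the families $\cM_S$.

\begin{proposition}\label{prop:pairing}
Let $S,T\in\binom Vm$ be disjoint. Then $\cM_S\cup\cM_T$ has at most two members. If it has two, then they are disjoint or their union is $V$.
\end{proposition}
\begin{proof}
Since $\cM$ is an antichain, each of $\cM_S$ and $\cM_T$ has at most one small member and at most one large member. If $\sigma\in\cM_S$ is small and $\tau\in\cM_T$ is large, then
\[
\sigma\subset S\subset\ov T\subset\tau,
\]
which is impossible. For the same reason, we cannot have both a small member of $\cM_T$ and a large member of $\cM_S$. Hence $|\cM_S\cup\cM_T|\leq2$.

Suppose that $\cM_S\cup\cM_T$ has two members $\sigma$ and $\tau$. There are three cases:
\begin{enumerate}
\item Both are small. Then one is contained in $S$ and the other in $T$, so $\sigma\cap\tau=\emptyset$.
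\item Both are large. Then one of $\ov\sigma,\ov\tau$ is contained in $S$ and the other in $T$, so $\sigma\cup\tau=V$.
\item One of them, say $\sigma$, is small and the other is large. By the previous paragraph, both lie in $\cM_S$ or both lie in $\cM_T$. So $\sigma$ and $\ov\tau$ belong to the same chain. If $\sigma\subset\ov\tau$, then $\sigma\cap\tau=\emptyset$. If $\ov\tau\subset\sigma$, then $\sigma\cup\tau=V$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The assumption implies that $n\geq2$ and $\cM\neq\emptyset$. Let $H$ be the graph on $\binom Vm$ in which two sets are adjacent if they are disjoint. If $n=2m$, then $H$ is a perfect matching. If $n=2m+1$, then $H$ is vertex-transitive. It is also connected, since two sets that differ by the exchange of one element are both adjacent to the complement of their union. So, using Lemma \ref{lemma:transitive}, in both cases $H$ has a matching that misses at most one vertex.

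By adding one more edge if necessary, we obtain $\left\lceil\frac12\binom nm\right\rceil$ edges $\{S,T\}$ of $H$ that contain all its vertices. The corresponding families $\cM_S\cup\cM_T$ have union $\cM$. By Proposition \ref{prop:pairing}, Lemma \ref{lemma:disjoint} and Corollary \ref{cor:pair}(b), each of them is compatible. The theorem follows from Lemma \ref{lemma:covering}.
\end{proof}

\begin{remark}
Brace and Daykin \cite{BD}, and Kleitman and Spencer \cite{KS}, proved that an antichain in which no two sets are disjoint and no two sets have union $V$ has at most $\binom{n-1}{\lfloor n/2\rfloor-1}$ members. For even $n$, Proposition \ref{prop:pairing} is a partition version of their theorem.
\end{remark}

\section{Complexes with maximal matroid number}\label{sec:extremal}

The remaining ingredient in the proof of Theorem \ref{thm:main} is the equality case of Theorem \ref{thm:half} for even $n$.

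\begin{proposition}\label{prop:even}
Let $X$ be a complex on $2m\geq4$ vertices that has no cover of size one. If $\mu(X)=\binom{2m-1}{m-1}$, then $X$ is isomorphic to $Y_{2m}$.
\end{proposition}
\begin{proof}
Let $N=\binom{2m-1}{m-1}=\frac12\binom{2m}m$. This is the number of complementary pairs $\{S,\ov S\}$ in $\binom Vm$. Let
\[
\cF=\cM\cap\binom Vm,\qquad \cG=\binom Vm\setminus\cF.
\]
We proceed in six steps.

\medskip
\noindent\textbf{Step 1.} \emph{If $G\in\cG$, then $\ov G\in\cF$.}

Suppose that $G,\ov G\in\cG$. By Lemma \ref{lemma:chains}, there is a chain partition with $\cC_G=\{G\}$ and $\cC_{\ov G}=\{\ov G\}$. The complement of a large set has fewer than $m$ elements, so $\cM_G\cup\cM_{\ov G}=\emptyset$. Thus one of the $N$ compatible families in the proof of Theorem \ref{thm:half} is empty, and $\mu(X)<N$, a contradiction.

\medskip
\noindent\textbf{Step 2.} \emph{Let $G,G'\in\cG$ be distinct, and let $\{S_1,\ov{S_1}\},\ldots,\{S_t,\ov{S_t}\}$, with $t\geq0$, be distinct complementary pairs contained in $\cF$. Then the $2t+2$ missing faces
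\[
\ov G,\ \ov{G'},\ S_1,\ov{S_1},\ \ldots,\ S_t,\ov{S_t}
\]
cannot be split into $t+1$ compatible pairs.}

By Lemma \ref{lemma:chains}, there are chain partitions $\{\cC_S\}$ and $\{\cC'_S\}$ such that each of $\cC_G$, $\cC_{G'}$, $\cC'_{\ov G}$ and $\cC'_{\ov{G'}}$ consists of a single set. Define $\varphi:\cM\setminus\cF\to\binom Vm$ by
\[
\varphi(\tau)=\begin{cases}
S & \text{if } |\tau|<m \text{ and } \tau\in\cC_S,\\
\ov S & \text{if } |\tau|>m \text{ and } \ov\tau\in\cC'_S.
\end{cases}
\]
Two sets with the same image are comparable, so $\varphi$ is injective. By the choice of the partitions, its image avoids $G$ and $G'$. The set $\varphi(\tau)$ is comparable with $\tau$ and different from it, so $\varphi(\tau)\in\cG$. By Step 1, $\ov{\varphi(\tau)}\in\cF$. The missing faces $\tau$ and $\ov{\varphi(\tau)}$ are disjoint if $|\tau|<m$, and have union $V$ if $|\tau|>m$. By Corollary \ref{cor:pair}, they are compatible.

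To each complementary pair $\{S,\ov S\}$ we assign the family
\[
\left(\{S,\ov S\}\cap\cF\right)\cup\varphi^{-1}\left(\{S,\ov S\}\right).
\]
These $N$ families partition $\cM$. Each of them is a complementary pair, a single set, or a pair $\{\tau,\ov{\varphi(\tau)}\}$, so each is compatible. Among them are the $t+2$ families $\{\ov G\}$, $\{\ov{G'}\}$ and $\{S_i,\ov{S_i}\}$. If we could replace these by $t+1$ compatible pairs, we would get $\mu(X)<N$.

\medskip
\noindent\textbf{Step 3.} \emph{$|\cG|\geq2$.}

If $\cG=\emptyset$, then $X$ consists of all the sets of size less than $m$, and so it is a matroid. Suppose that $\cG=\{G\}$. A set whose size is not $m$ is comparable with at least two sets of size $m$, and hence with a member of $\cF$. Therefore $\cM=\cF$, and $X$ consists of $G$ and all the sets of size less than $m$. It follows that
\[
X=\bigcap_{g\in G}\{\eta\subset V:\ |\eta\setminus\{g\}|\leq m-1\}.
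\]
Each complex on the right is a uniform matroid with an added coloop. In both cases $\mu(X)\leq m<2m-1\leq N$, a contradiction.

\medskip
\noindent\textbf{Step 4.} \emph{There is a vertex $v$ that lies in every cover of size two.}

If there are no such covers, any vertex will do. Suppose that two of them are disjoint, and choose $S\in\binom Vm$ that contains the first and avoids the second. Each of $S$ and $\ov S$ avoids a cover, so both belong to $\cG$. This contradicts Step 1.

Thus the covers of size two are pairwise intersecting. If they have no common vertex, then they are the three sets $\{x,y\}$, $\{x,z\}$, $\{y,z\}$ for some $x,y,z$. Let $U$ be a set of size $m+1$ containing $x,y,z$. Every $S\in\binom Um$ contains one of these covers, so $\ov S\in\cG$, and $S\in\cF$ by Step 1. By Proposition \ref{prop:pair}, the missing faces $U\setminus\{x\}$ and $U\setminus\{y\}$ are compatible. This contradicts Step 2 with $t=0$.

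\medskip
Fix a vertex $v$ as in Step 4, and let $\cA=\{S\in\binom Vm:\ v\in S\}$. Every complementary pair has exactly one member in $\cA$. By Step 1, $\cA$ is the disjoint union of
\[
\cA^+=\{S\in\cA:\ \ov S\in\cG\},\qquad
\cA^-=\cA\cap\cG,\qquad
\cA^0=\{S\in\cA:\ S,\ov S\in\cF\}.
\]
By Step 3, $|\cA^+|+|\cA^-|=|\cG|\geq2$.

Let $J$ be the graph on $\cA$ in which $S$ and $T$ are adjacent if $|S\setminus T|=1$. It is connected and vertex-transitive. Let $S,T$ be adjacent, and write $S\setminus T=\{x\}$ and $T\setminus S=\{y\}$. Then $S\cap\ov T=\{x\}$ and $S\cup\ov T=V\setminus\{y\}$. The set $\{x,y\}$ does not contain $v$, so it is not a cover. By Corollary \ref{cor:pair}(c),
\begin{equation}\label{eq:slide}
\text{if $S,T$ are adjacent in $J$ and $S,\ov T\in\cF$, then $S$ and $\ov T$ are compatible.}
\end{equation}

\medskip
\noindent\textbf{Step 5.} \emph{$\cA^-=\emptyset$. Consequently, $\cA\subset\cF$ and $|\cA^+|\geq2$.}

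Suppose first that $\cA^+=\emptyset$. Then every set of size $m$ that avoids $v$ is a missing face, and there are two distinct sets $G,G'\in\cA^-$. For any $x$, the set $(\ov G\cup\ov{G'})\setminus\{x\}$ avoids $v$ and has at least $m$ elements, so it is not a face. By Proposition \ref{prop:pair}, $\ov G$ and $\ov{G'}$ are compatible, contradicting Step 2 with $t=0$. Hence $\cA^+\neq\emptyset$.

Now suppose that $\cA^-\neq\emptyset$, and let $S_0,S_1,\ldots,S_{t+1}$ be a shortest path in $J$ from $\cA^+$ to $\cA^-$. Then $S_1,\ldots,S_t\in\cA^0$. By \eqref{eq:slide}, the $t+1$ pairs
\[
\{S_0,\ov{S_1}\},\ \{S_1,\ov{S_2}\},\ \ldots,\ \{S_t,\ov{S_{t+1}}\}
\]
are compatible. This contradicts Step 2, with $G=\ov{S_0}$ and $G'=S_{t+1}$.

\medskip
\noindent\textbf{Step 6.} \emph{No missing face is a proper subset of $V\setminus\{v\}$.}

Otherwise, there is a vertex $y\neq v$ such that $\{v,y\}$ is not a cover. Choose $A,B\in\cA$ with $A\cap B=\{v\}$ and $A\cup B=V\setminus\{y\}$. They are distinct, since $m\geq2$. By Step 5 they are missing faces, and by Corollary \ref{cor:pair}(c) they are compatible.

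By Lemma \ref{lemma:transitive}, $J$ contains two vertex-disjoint paths
\[
S_0,S_1,\ldots,S_p=A\qquad\text{and}\qquad T_0,T_1,\ldots,T_q=B,
\]
where $p,q\geq0$ and $S_0,T_0\in\cA^+$. After shortening the paths, we may assume that their other vertices are not in $\cA^+$. By Step 5, these vertices lie in $\cA^0$. By \eqref{eq:slide} and the choice of $A$ and $B$, the $p+q+1$ pairs
\[
\{S_{i-1},\ov{S_i}\}\ \ (1\leq i\leq p),\qquad
\{T_{j-1},\ov{T_j}\}\ \ (1\leq j\leq q),\qquad
\{A,B\}
\]
are compatible. This contradicts Step 2, with $G=\ov{S_0}$, $G'=\ov{T_0}$ and $t=p+q$.

\medskip
We can now identify $X$. Every set containing $v$ is comparable with a member of $\cA$. So, by Step 5, the missing faces that contain $v$ are exactly the members of $\cA$. Since $\{v\}$ is not a cover, some missing face avoids $v$. By Step 6, the only possibility is $V\setminus\{v\}$. Hence $X$ is isomorphic to $Y_{2m}$.
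\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every complex on at most two vertices is a matroid, so we may assume that $n\geq3$. The claimed bound is then at least $2$. If $\cM=\emptyset$, then $\mu(X)=1$. If $\cM\neq\emptyset$ and there is a cover of size one, then Proposition \ref{prop:star} gives the bound, and shows that it is attained exactly by the complexes $X_{n,k}$ listed in the theorem. So assume that there is no cover of size one.

Let $n=2m$. By Theorem \ref{thm:half},
\[
\mu(X)\leq\frac12\binom{2m}m=\binom{2m-1}{m-1}.
\]
By Propositions \ref{prop:Y} and \ref{prop:even}, equality holds if and only if $X$ is isomorphic to $Y_{2m}$.

Let $n=2m+1\geq5$. We have $\binom{2m+1}m=2\binom{2m}m-c_m$, where $c_m=\frac1{m+1}\binom{2m}m\geq2$ is the $m$-th Catalan number. By Theorem \ref{thm:half},
\[
\mu(X)\leq\binom{2m}m-\left\lfloor\frac{c_m}2\right\rfloor<\binom{2m}m.
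\]

Finally, let $n=3$. If some missing face is a single vertex, then $X$ is obtained by adding a loop to a complex on two vertices, so it is a matroid. Otherwise, since every vertex is avoided by a missing face, $\cM=\binom V2$ and $X$ is a uniform matroid. In both cases $\mu(X)=1<2$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} fails if we allow only partition matroids, that is, complexes of the form $\{\eta:\ |\eta\cap U_i|\leq a_i\text{ for all }i\}$ with pairwise disjoint parts $U_i$. For these, the upper bound of Theorem \ref{thm:imolay} cannot be improved asymptotically.

To see this, let $k=\lfloor n/2\rfloor+1$. Choose each set of size $k$ independently with probability $\ln(k+1)/(k+1)$. Then, for each set of size $k+1$ that contains no chosen set, choose one of its subsets of size $k$. Since $\binom n{k+1}\leq\binom nk$, for some outcome at most $\frac{1+\ln(k+1)}{k+1}\binom nk$ sets are chosen. Let $X$ be the complex whose missing faces are the other sets of size $k$.

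If a partition matroid $M\supset X$ excludes a missing face $\tau$, then $\tau$ is a circuit of $M$, so it lies in a part $U_i$ with $a_i=k-1$. Every set of size $k+1$ contains a face of $X$ of size $k$, and therefore $U_i=\tau$. As $k>n/2$, the matroid $M$ excludes no other missing face. Thus $X$ requires $(1-o(1))\binom n{\lfloor n/2\rfloor}$ partition matroids.
\end{remark}

\section{Concluding remarks}\label{sec:conc}

The missing faces of a clique complex have size two, while Theorem \ref{thm:main} allows missing faces of any size. To interpolate between the two, let $\kappa(n,k)$ be the maximum of $\mu(X)$ over the complexes on $n$ vertices whose missing faces have size at most $k$. A theorem of Baranyai \cite{Bar} states that $\binom Vk$ can be partitioned into $\left\lceil\binom nk/\lfloor n/k\rfloor\right\rceil$ families of pairwise disjoint sets. It gives the following estimate:

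\begin{proposition}\label{prop:bounded}
For $1\leq k\leq n/2$,
\[
\binom{n-1}{k-1}\leq\kappa(n,k)\leq\left\lceil\frac{1}{\lfloor n/k\rfloor}\binom nk\right\rceil.
\]
In particular, $\kappa(n,k)=\binom{n-1}{k-1}$ if $k$ divides $n$, and $\kappa(n,k)=(1+o(1))\binom{n-1}{k-1}$ if $k=o(n)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:star}, $\mu(X_{n,k})=\binom{n-1}{k-1}$. For the upper bound, fix a chain partition, and map each missing face to the set of size $k$ in its chain. This map is injective, and each missing face is contained in its image. So the preimage of a family in Baranyai's partition consists of pairwise disjoint missing faces. The bound now follows from Lemmas \ref{lemma:covering} and \ref{lemma:disjoint}.
\end{proof}

We expect that the divisibility assumption can be removed:

\begin{conjecture}
For $1\leq k\leq\lceil n/2\rceil$,
\[
\kappa(n,k)=\binom{n-1}{k-1}.
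\]
\end{conjecture}

This holds for $k=2$ by Theorem \ref{thm:kou}, for $k=\lceil n/2\rceil$ by Theorem \ref{thm:main}, and for $k$ dividing $n$ by Proposition \ref{prop:bounded}. We have not proved it in the remaining cases.

\begin{thebibliography}{99}

\bibitem{ABGK}
R.~Aharoni, E.~Berger, H.~Guo, and D.~Kotlar.
Coloring, list coloring, and fractional coloring in intersections of matroids.
arXiv:2407.08789, 2024 (revised 2025).

\bibitem{Bar}
Z.~Baranyai.
On the factorization of the complete uniform hypergraph.
In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 91--108. North-Holland, 1975.

\bibitem{BD}
A.~Brace and D.~E. Daykin.
Sperner type theorems for finite sets.
In \emph{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, pages 18--37, 1972.

\bibitem{Eng}
K.~Engel.
\emph{Sperner Theory}.
Cambridge University Press, 1997.

\bibitem{FFS}
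S.~P. Fekete, R.~T. Firla, and B.~Spille.
Characterizing matchings as the intersection of matroids.
\emph{Math. Methods Oper. Res.}, 58:319--329, 2003.

\bibitem{GR}
C.~Godsil and G.~Royle.
\emph{Algebraic Graph Theory}.
Springer, 2001.

\bibitem{Imo}
A.~Imolay.
M.Sc. thesis, as cited in \cite{ABGK}.

\bibitem{Jen}
T.~A. Jenkyns.
The efficacy of the ``greedy'' algorithm.
In \emph{Proc. 7th Southeastern Conf. on Combinatorics, Graph Theory and Computing}, pages 341--350, 1976.

\bibitem{KOU}
K.~Kashiwabara, Y.~Okamoto, and T.~Uno.
Matroid representation of clique complexes.
\emph{Discrete Appl. Math.}, 155:1910--1929, 2007.

\bibitem{KS}
D.~J. Kleitman and J.~Spencer.
Families of $k$-independent sets.
\emph{Discrete Math.}, 6:255--262, 1973.

\bibitem{KH}
B.~Korte and D.~Hausmann.
An analysis of the greedy heuristic for independence systems.
\emph{Ann. Discrete Math.}, 2:65--74, 1978.

\bibitem{Lew}
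A.~Lew.
Representability and boxicity of simplicial complexes.
arXiv preprint, 2020.

\bibitem{Oxl}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{Spe}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
\emph{Math. Z.}, 27:544--548, 1928.

\end{thebibliography}

\end{document}
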